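# Surface diffusion with weak deposition noise rescales to the Villain–Lai–Das Sarma equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a family of $2+1$-dimensional lattice models of epitaxial growth, in which a surface relaxes by nonlinear surface diffusion and is driven by deposition noise of size $\theta$. We prove that on the length scale $\theta^{-3}$ they converge to the Villain–Lai–Das Sarma (conserved KPZ) equation, up to its explosion time. The quadratic term of the limit is absent from the models. It is created by the noise, and its coefficient is explicit.

## 1 Introduction

The Villain–Lai–Das Sarma equation on the two-dimensional torus reads
$$\partial_t h=-\Delta^2h+\lambda\,\Delta|\nabla h|^2+\xi ,\tag{1.1}$$
with $\xi$ space-time white noise and $\lambda\in\mathbb R$. Since $\nabla h$ is a distribution, (1.1) needs an interpretation. We take the limit of the solutions with Fourier truncated noise, which exists up to an explosion time $T_*\in(0,\infty]$, see Section 3.2.

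Villain [Vil91] and Lai and Das Sarma [LDS91] predicted that (1.1) governs the roughening of a film grown by molecular beam epitaxy; the same nonlinearity had appeared in [SGG89]. The prediction concerns growth with three features:

- Atoms arrive at random and do not evaporate.
- The surface relaxes by diffusion of atoms, driven by differences of chemical potential.
- A uniform tilt produces no net surface current.

The difficulty is the origin of the nonlinear term. Relaxation alone cannot supply it, because all planes have the same chemical potential. Physical arguments attribute it to the excess of mobile atoms maintained by the beam, which depends on the slope [Vil91, PV96, Kru97]. The derivations from lattice models in [VZLW93, HV07] smooth the rates and truncate a gradient expansion, and are not rigorous. The mathematical literature contains deterministic hydrodynamic limits for surface diffusion without deposition [Nis02, Sav05], and the analysis of deterministic exponential surface diffusion equations [GLL17, GLLM19]. To our knowledge, no microscopic growth model had been shown to converge to (1.1).

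We prove such a convergence, in the physical dimension, for the following models. Heights $\varphi_x\in\mathbb R$ are indexed by $x\in(\mathbb Z/N\mathbb Z)^2$. Their energy and chemical potential are
$$\mathcal H(\varphi)=\sum_x\sum_{j=1}^2V(\varphi_{x+e_j}-\varphi_x),\qquad \mu_x=\frac{\partial\mathcal H}{\partial\varphi_x}.$$
In the frame moving with the mean deposition rate, they evolve by
$$d\varphi_x=\sum_{y\sim x}\big(f(\mu_y)-f(\mu_x)\big)\,dt+\theta\,dw_x ,\tag{1.2}$$
where the $w_x$ are independent standard Brownian motions. Up to a constant, $f(\mu_x)$ is the rate at which matter leaves the site $x$ for each neighbour. The main example is the Arrhenius law $f(\mu)=(e^{\beta\mu}-1)/\beta$, for which the drift is the lattice form of the exponential surface diffusion law of [KDM95, MW13]. The parameter $\theta^2$ is proportional to the ratio of the deposition rate to the hopping rate.

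### 1.1 The weak deposition scaling

**Assumption 1.1.** The potential $V\in C^6(\mathbb R)$ is even with $V''(0)=1$, and $f\in C^5(\mathbb R)$ satisfies $f(0)=0$ and $f'(0)=1$.

Any pair with $V''(0)>0$ and $f'(0)>0$ can be normalised in this way by a change of units. In the next statement, the noises are coupled as in Section 1.3.

**Theorem 1.2.** *Let $h_0\in C^2(\mathbb T^2)$, and let $\theta=\theta_N>0$ satisfy $N\theta^3\to\gamma\in[0,\infty)$. Let $\varphi$ solve (1.2) with $\varphi_x(0)=\theta N h_0(x/N)$, and set*
$$u_N(t,x)=\frac1{\theta N}\,\varphi_{Nx}(N^4t),\qquad Nx\in(\mathbb Z/N\mathbb Z)^2 .$$
*Let $h$ be the solution of (1.1) with initial condition $h_0$ and*
$$\lambda=\frac{\gamma}{16}\,f''(0)\,V^{(4)}(0).\tag{1.3}$$
*Then, for all $T,\eta>0$,*
$$\lim_{N\to\infty}\mathbf P\Big(T<T_*,\ \sup_{t\le T}\max_x|u_N(t,x)-h(t,x)|>\eta\Big)=0 .$$
*The supremum is understood to be infinite if (1.2) explodes before time $N^4T$.*

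**Remark 1.3.** No coefficient of the model is tuned: only the noise is small. On scales much shorter than $\theta^{-3}$, that is for $\gamma=0$, the limit is the linear equation of Mullins [Mul57] with additive noise.

**Remark 1.4.** Without noise, the same rescaling gives the linear equation for every $\gamma$. The nonlinearity in (1.1) is therefore entirely an effect of the fluctuations. It vanishes if one linearises $f$, as is customary, and also if $V$ is quadratic. For the Arrhenius law and $V(z)=\sqrt{1+z^2}$, one finds $\lambda=-3\beta\gamma/16$.

### 1.2 Possible generalisations

The following extensions are not proved here.

1. **Long times.** We do not know whether $T_*=\infty$. If it is, Theorem 1.2 is automatically global in time.
2. **Fully discrete dynamics.** In (1.2) the hopping is deterministic and the noise is Gaussian. The solid-on-solid jump process with integer heights, discussed in [MW13, Kat21], is not covered.
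3. **Slope-dependent mobility.** We use that the drift is an exact Laplacian. Otherwise we expect the noise to generate a term proportional to $\Delta h$, which would dominate before the scale $\theta^{-3}$ is reached.
4. **One dimension.** There the slopes are of order one at the corresponding scale, and we expect a limit that depends on the whole function $V$.

### 1.3 Standing notation

Put $\varepsilon=1/N$, $\gamma_N=N\theta^3$ and $\mathbb T_\varepsilon=(\varepsilon\mathbb Z/\mathbb Z)^2\subset\mathbb T^2$. The forward and backward difference quotients on $\mathbb T_\varepsilon$ are $D_j$ and $D_j^-$. We write $D=(D_1,D_2)$ and $\Delta=\sum_jD_j^-D_j$. The value $\varepsilon=0$ refers to $\mathbb T^2$ and ordinary derivatives.

Frequencies $k$ are taken in $(-N/2,N/2]^2\cap\mathbb Z^2$. The symbol $\omega(k)$ of $-\Delta$ is comparable to $|k|^2$, and the symbol of $D_j$ has modulus at most $\sqrt{\omega}$. We set
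$$P_t=e^{-t\Delta^2},\qquad \mathcal PF(t)=\int_0^tP_{t-s}F(s)\,ds .$$
The time $T$ is fixed. Constants in $\lesssim$ may depend on $T$, $V$, $f$, $h_0$ and $\sup_N\gamma_N$, but never on $\varepsilon$.

The Fourier coefficients of $W(t,x)=\varepsilon\, w_{Nx}(N^4t)$ are standard complex Brownian motions. We couple $W$ and $\xi$ so that the coefficients of $\partial_tW$ and $\xi$ agree for $|k|_\infty<N/2$. Let $X$ solve $dX=-\Delta^2X\,dt+dW$ with $X(0)=0$, with $\xi$ in place of $\partial_tW$ if $\varepsilon=0$. For $k\neq0$ and $0\le s\le t$,
$$\mathbf E\big[X_k(t)\overline{X_k(t-s)}\big]=e^{-\omega^2s}\,\frac{1-e^{-2\omega^2(t-s)}}{2\omega^2}.\tag{1.4}$$
We will use the fields
$$A_j=D_jX,\qquad B_j=A_j^2-\mathbf EA_j^2,\qquad M=-\varepsilon\Delta X .$$
Replacing $X$ by its projection $X^{(n)}$ onto the modes $|k|\le n$ defines $A^{(n)}$ and $B^{(n)}$. For $\varepsilon=0$, $B$ is the limit of $B^{(n)}$, see Lemma 5.1.

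Finally, $Y\prec\varepsilon^a$ means that $\mathbf E|Y|^q\lesssim\varepsilon^{q(a-\delta)}$ for all $q<\infty$ and $\delta>0$, uniformly in any further parameters.

## 2 Methodology

We begin with a heuristic for (1.3). Linearising (1.2) about a plane of slope $z$ gives stationary fluctuations with $\mathbf E\mu^2=\frac14\theta^2(V''(z_1)+V''(z_2))$. The mean of $f(\mu)$ therefore contains the term $\frac1{16}\theta^2f''(0)V^{(4)}(0)|z|^2$. Slopes are of order $\theta$, so this term is of order $\theta^4$. It competes with the macroscopic curvature $\theta/N$ when $N\approx\theta^{-3}$.

That Gaussian contractions of a formally negligible term can produce the coupling constant of a singular stochastic PDE was shown by Hairer and Quastel [HQ18] for the KPZ equation. In their models the nonlinearity is a function of the slope. Here it is quasilinear, and the relevant contraction sits in a quartic term that is preceded by much larger quadratic and cubic ones. Two observations deal with this.

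First, at fixed time the rescaled curvature $M$ is dominated by lattice white noise. Polynomials in $M$ are therefore almost constant after spatial averaging, and constants are annihilated by $\Delta$. This disposes of the large terms.

Second, the slope enters the curvature only through an operator with an integrable kernel concentrated on the lattice scale. One Gaussian integration by parts then extracts the square of the slope.

What remains can be treated by subtracting the linear solution, as in Da Prato and Debussche [DPD03]. Section 3 sets up this fixed point problem, uniformly in $\varepsilon$. Section 4 expands (1.2), and Section 5 bounds the stochastic terms. The proof is concluded in Section 6.

## 3 The solution map

In this section $\varepsilon=0$ is allowed, in which case sums over $\mathbb T_\varepsilon$ are integrals. Write $P_tg(x)=\sum_yp_t(y)g(x-y)$ and $r_t=t^{1/4}+\varepsilon$. If $\mathcal D$ is a product of $n$ of the operators $D_j,D_j^-$, then for $a\in[0,1]$ and $0<t\le T\vee1$,
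$$\sum_y|\mathcal Dp_t(y)|\,|y|^a\lesssim r_t^{a-n},\qquad \sum_y|p_t(y)|\,|y|^a\lesssim t^{a/4},\qquad \max_y|p_t(y)|\lesssim\varepsilon^2r_t^{-2}.\tag{3.1}$$
The factor $\varepsilon^2$ is omitted when $\varepsilon=0$. These bounds are proved in the appendix.

For $a\in(0,1)$, let $\|\cdot\|_a$ be the Hölder norm on $\mathbb T_\varepsilon$, including the supremum norm. Interpolating the first bound in (3.1) between $n$ and $n+1$ gives
$$\|\mathcal DP_tg\|_a\lesssim r_t^{-n-a}\|g\|_\infty .\tag{3.2}$$
For $\nu>0$, set $\|F\|_{-\nu}=\sup_{0<\tau\le1}\tau^{\nu/4}\|P_\tau F\|_\infty$. When $\varepsilon=0$ we work in the completion of the continuous functions for this norm. We fix
$$\alpha=\tfrac18,\qquad\kappa=\tfrac1{16},$$
and, for functions on an interval $[0,t_0]\subset[0,T]$, we write
$$[v]=\sup_{t\le t_0}\|v(t)\|_\alpha,\qquad [F]_{-\nu}=\Big(\int_0^{t_0}\|F(t)\|_{-\nu}^{64}\,dt\Big)^{1/64}.$$
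All bounds below are uniform in $t_0$.

### 3.1 Products and integration

Let $\mathcal G=D\Delta\mathcal P$. This operator annihilates functions that depend only on time.

**Lemma 3.1.** *One has $\|Fg\|_{-\kappa}\lesssim\|F\|_{-\kappa}\|g\|_\alpha$. Moreover, for $\nu\le\frac34$ and $\Lambda\ge1$,*
$$[e^{-\Lambda t}\mathcal GF]\lesssim\Lambda^{-1/64}\,[e^{-\Lambda t}F]_{-\nu},\qquad \sup_{t\le t_0}\|\mathcal GF(t)\|_{1/4}\lesssim[F]_{-\kappa}.\tag{3.3}$$

*Proof.* For the product we use the semigroup commutator argument of [OW19]. By (3.1),
$$\|P_\tau(gG)-gP_\tau G\|_\infty\lesssim\tau^{\alpha/4}\|g\|_\alpha\|G\|_\infty .$$
Fix $t\le1$ and put $I_\tau=P_{t-\tau}(gP_\tau F)$. Taking $G=P_\tau F$ gives
$$\|I_\tau-I_{2\tau}\|_\infty\lesssim\tau^{(\alpha-\kappa)/4}\|g\|_\alpha\|F\|_{-\kappa}.$$
Summing over $\tau=2^{-n}t$, $n\ge1$, bounds $I_0-I_t=P_t(gF)-gP_tF$, and the first claim follows.

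By (3.2) and the semigroup property, $\|D\Delta P_tF\|_a\lesssim t^{-(3+a+\nu)/4}\|F\|_{-\nu}$. For $a=\alpha$ and $\nu\le\frac34$, the exponent is at most $\frac{31}{32}$. The norm of $t^{-31/32}e^{-\Lambda t}$ in $L^{64/63}(\mathbb R_+)$ is a multiple of $\Lambda^{-1/64}$, so Hölder's inequality gives the first bound in (3.3). The second follows in the same way with $a=\frac14$ and $\nu=\kappa$. ∎

### 3.2 The fixed point problem

Consider two operators of the form
$$\mathcal C_jF(t,x)=\int_{[0,t]}\sum_y\rho_j(t;ds,y)\,F(t-s,x-y),\tag{3.4}$$
where $|\rho_j(t;\cdot)|$ is dominated by a positive measure that does not depend on $t$ and whose mass is bounded uniformly in $\varepsilon$. For $\varepsilon=0$ we take $\mathcal C_j$ to be multiplication by $\lambda$. For $\varepsilon>0$ it is chosen in Section 4.2. By Minkowski's inequality,
$$[e^{-\Lambda t}\mathcal C_jF]_{-\kappa}\lesssim[e^{-\Lambda t}F]_{-\kappa}\quad\text{uniformly in }\Lambda\ge0 .$$
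For $\mathbb R^2$-valued $A$, $B$ and $v$, define
$$\Gamma_\varepsilon(A,B,v)=DP_th_0+\mathcal G\sum_j\mathcal C_j\big(B_j+2A_jv_j+v_j^2\big).\tag{3.5}$$

**Proposition 3.2.** *Suppose that $A,A',B,B'$ have $[\,\cdot\,]_{-\kappa}$ norm at most $K$, and that $[v],[v']\le K$. Then, with constants depending on $K$,*
$$[\Gamma_\varepsilon(A,B,v)-\Gamma_\varepsilon(A',B',v')]\lesssim[A-A']_{-\kappa}+[B-B']_{-\kappa}+[v-v'],\tag{3.6}$$
$$[v-v']\lesssim[v-\Gamma_\varepsilon(A,B,v)]+[v'-\Gamma_\varepsilon(A,B,v')].\tag{3.7}$$

*Proof.* The bound (3.6) is immediate from Lemma 3.1. For fixed $A$ and $B$, the difference of the two nonlinearities is $(2A_j+v_j+v_j')(v_j-v_j')$. Hence
$$[e^{-\Lambda t}(\Gamma_\varepsilon(A,B,v)-\Gamma_\varepsilon(A,B,v'))]\le CK\Lambda^{-1/64}\,[e^{-\Lambda t}(v-v')].\tag{3.8}$$
Choosing $\Lambda$ so that the prefactor is at most $\frac12$ gives (3.7). ∎

Now take $\varepsilon=0$ and the Gaussian data $A,B$ of Section 1.3. Replace $v$ on the right of (3.5) by its radial projection onto the ball of radius $K$ in $C^\alpha$. By (3.8), the resulting map is a contraction of $C([0,T],C^\alpha)$ for a suitably weighted norm. Its fixed points for different $K$ agree until their norm reaches $K$.

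We thus obtain a unique maximal solution $\bar v$ of $\bar v=\Gamma_0(A,B,\bar v)$ on an interval $[0,T_*)$. By (3.3), it is bounded in $C^{1/4}$ on compact subintervals. The solution of (1.1) is
$$h=X+P_th_0+\lambda\Delta\mathcal P\sum_j\big(B_j+2A_j\bar v_j+\bar v_j^2\big).$$
It satisfies $\nabla(h-X)=\bar v$, and $h-X$ has the same spatial mean as $h_0$.

The data $(A^{(n)},B^{(n)})$ yield the classical solution of (1.1) with truncated noise, because $\Delta$ annihilates the Wick constant. By Proposition 3.2 and Lemma 5.1 below, these solutions converge to $h$ on $[0,T]$, in probability on $\{T<T_*\}$. This is the interpretation announced in the introduction.

## 4 Expansion of the rescaled equation

Throughout this section $\varepsilon>0$, and we write $u=u_N$.

### 4.1 The equations for slope and chemical potential

Set $a_i=f^{(i)}(0)/i!$ and $b=V^{(4)}(0)/6$, and define
$$U(z)=\theta^{-3}\big(V'(\theta z)-\theta z\big),\qquad Q(m)=\theta^{-2}\big(f(\theta m)-\theta m\big).$$
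For $|\theta z|,|\theta m|\le1$, Taylor's formula gives
$$U(z)=bz^3+O(\theta^2|z|^5),\qquad Q(m)=a_2m^2+\theta a_3m^3+\theta^2a_4m^4+O(\theta^3|m|^5).\tag{4.1}$$

The microscopic slope is $\theta Z$ with $Z=Du$. The chemical potential is $\theta m$, where
$$m=-\varepsilon\Delta u-\theta^2\sum_j\varepsilon D_j^-U(Z_j).$$
In these variables, (1.2) becomes $du=N\Delta(m+\theta Q(m))\,dt+dW$. Its mild form is
$$u=X+P_th_0+N\theta\,\Delta\mathcal PQ(m)-\theta^2\Delta\mathcal P\sum_jD_j^-U(Z_j).\tag{4.2}$$

Let $v=D(u-X)$, so that $Z=A+v$, and introduce
$$R=\Delta^2\mathcal P,\qquad\mathcal K_j=(1-R)\,\varepsilon D_j^- .$$
Applying $D$ and $\varepsilon\Delta$ to (4.2), we obtain
$$v=DP_th_0+N\theta\,\mathcal GQ(m)-\theta^2\mathcal G\sum_jD_j^-U(Z_j),\tag{4.3}$$
$$m=M-\varepsilon\Delta P_th_0-\theta RQ(m)-\theta^2\sum_j\mathcal K_jU(Z_j).\tag{4.4}$$

By (3.1), the kernel of $R$ has mass $O(\int_0^Tr_s^{-4}ds)=O(\log N)$. Thus $R$ has norm $O(\log N)$ on both $L^\infty_t\ell^\infty_x$ and $L^\infty_t\ell^2_x$.

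The operator $\mathcal K_j$ is convolution with a measure $k_j(ds,y)$ on $[0,T]\times\mathbb T_\varepsilon$, which has an atom at $s=0$. Its additional derivative makes it integrable: for $a\in[0,\frac12]$,
$$\int\sum_y|k_j|(ds,y)\,\big(|y|+s^{1/4}\big)^a\lesssim\varepsilon^a+\varepsilon\int_0^Tr_s^{a-5}\,ds\lesssim\varepsilon^a .\tag{4.5}$$

### 4.2 The coupling constant

For $0\le s\le t$, let
$$c_j(t,s,y)=\mathbf E\big[M(t,x)A_j(t-s,x-y)\big].$$
By (1.4), $|c_j|\le\varepsilon\sum_{k\ne0}\omega(k)^{-1/2}\lesssim1$. We define $\mathcal C_j$ by (3.4) with
$$\rho_j(t;ds,y)=-6a_2b\,\gamma_N\,c_j(t,s,y)\,k_j(ds,y).$$
By (4.5), this choice satisfies the domination required in Section 3.2.

**Lemma 4.1.** *Let $F(t,x)=g(t)e^{2\pi ik\cdot x}$, with $g$ continuous and $k$ fixed. Then $\mathcal C_jF(t,x)=g_\varepsilon(t)e^{2\pi ik\cdot x}$, where $g_\varepsilon(t)\to\lambda g(t)$ boundedly for $t\in(0,T]$, with $\lambda$ as in (1.3).*

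*Proof.* By (4.5), $\rho_j$ concentrates at $(s,y)=(0,0)$. It therefore suffices to compute its total mass, which is $-6a_2b\gamma_N\,\mathbf E[M\,\mathcal K_jA_j]$.

This expectation is the same for $j=1,2$, and $\sum_j\mathcal K_jA_j=-(1-R)M$. By (1.4),
$$\mathbf E[M^2]=\varepsilon^2\sum_k\tfrac12\big(1-e^{-2\omega^2t}\big),\qquad \mathbf E[M\,RM]=\varepsilon^2\sum_k\Big(\tfrac14\big(1-e^{-2\omega^2t}\big)-\tfrac12\omega^2t\,e^{-2\omega^2t}\Big).$$
There are $\varepsilon^{-2}$ modes, so for $t>0$ these converge to $\frac12$ and $\frac14$ respectively. Hence $\mathbf E[M\,\mathcal K_jA_j]\to-\frac18$. The mass converges to $\frac34a_2b\gamma=\frac1{16}\gamma f''(0)V^{(4)}(0)$. ∎

### 4.3 The remainder

Define recursively the following polynomials in $M$:
$$\begin{aligned}Q_2&=a_2M^2,& m_2&=-RQ_2,\\ Q_3&=2a_2Mm_2+a_3M^3,& m_3&=-RQ_3,\\ Q_4&=a_2m_2^2+2a_2Mm_3+3a_3M^2m_2+a_4M^4 .\end{aligned}$$
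Their expectations do not depend on $x$. For $\ell\in\{0,1,2,3\}$, with the shorthand $\tilde A=A_j(t-s,x-y)$, put
$$\Xi^{s,y}_{j,\ell}(t,x)=M(t,x)\,\tilde A^\ell-\ell\,c_j(t,s,y)\,\tilde A^{\ell-1}.$$
The size of the stochastic errors on $[0,T]$ is measured by
$$\mathcal E=N\theta\sum_{i=2}^4[Q_i-\mathbf EQ_i]_{-3/4}+\sum_{j,\ell}\Big\|\int_{[0,t]}\sum_y|k_j|(ds,y)\,\|\Xi^{s,y}_{j,\ell}(t)\|_{-\kappa}\Big\|_{L^{64}(dt)} .$$
For $\delta>0$, let $L=\varepsilon^{-\delta}$, and let $\Omega_N$ be the event on which $\|M(t)\|_\infty+\|A(t)\|_\infty\le L$ for all $t\le T$.

**Proposition 4.2.** *There is $\delta>0$ with the following property. Let $K>\|\nabla h_0\|_\alpha$, and let $\sigma$ be the minimum of $T$ and the first time at which $\|v\|_\alpha=K$. For $N$ large and on $\Omega_N$, the solution exists on $[0,\sigma]$ and satisfies there*
$$[v-\Gamma_\varepsilon(A,B,v)]\lesssim\mathcal E+\varepsilon^{1/4},\tag{4.6}$$
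*with a constant depending on $K$.*

*Proof.* While $Z$ stays bounded, so does the drift of (1.2), and the solution cannot explode. Let $\vartheta=\varepsilon^{1/3}$, so that $\theta\lesssim\vartheta$. We write $O_*(\vartheta^a)$ for a function bounded by a constant times $L^C\vartheta^a$, where $C$ is absolute. Logarithms of $N$ are absorbed in $L$, and $\delta$ is chosen so that $L^C\le\varepsilon^{-1/12}$ for all of the finitely many powers that occur.

*Step 1: expansion of $m$.* We have $|Z|\le L+K$ on $[0,\sigma]$, and $\varepsilon\Delta P_th_0=O(\vartheta^3)$ since $h_0\in C^2$. As long as $\|m\|_\infty\le2L$, the bounds (4.1) and the identity (4.4) give $m=M+O_*(\vartheta)$. Since $m(0)=O(\vartheta^2)$, continuity shows that $\|m\|_\infty\le 2L$ on all of $[0,\sigma]$.

We now substitute back and forth between (4.1) and (4.4). This gives in turn
$$Q(m)=Q_2+O_*(\vartheta),\qquad m=M+\theta m_2+O_*(\vartheta^2),\qquad Q(m)=Q_2+\theta Q_3+O_*(\vartheta^2),$$
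and then
$$m=M+\theta m_2+\theta^2m_3-\theta^2b\sum_j\mathcal K_j(Z_j^3)+O_*(\vartheta^3).$$
One more substitution, together with $N\vartheta^3=1$, yields
$$N\theta\,Q(m)=N\theta\big(Q_2+\theta Q_3+\theta^2Q_4\big)-2a_2b\,\gamma_N\sum_jM\,\mathcal K_j(Z_j^3)+O_*(\vartheta).\tag{4.7}$$

*Step 2: extraction of the square.* Write $\tilde v=v_j(t-s,x-y)$. The binomial formula gives the algebraic identity
$$M(\tilde A+\tilde v)^3=3c_j\,(\tilde A+\tilde v)^2+\sum_{\ell=0}^3\binom3\ell\,\Xi^{s,y}_{j,\ell}\,\tilde v^{3-\ell}.$$
We integrate it against $-2a_2b\gamma_Nk_j(ds,y)$.

The first term becomes $\mathcal C_j(Z_j^2)$. It differs from $\mathcal C_j(B_j+2A_jv_j+v_j^2)$ by a function of time only, which $\mathcal G$ annihilates.

In the remaining terms, $\tilde v$ has $C^\alpha$ norm at most $K$ as a function of $x$. By Lemma 3.1, their contribution to (4.3) has $[\,\cdot\,]$ norm $O(\mathcal E)$.

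*Step 3: the other terms.* In (4.7) we may replace each $Q_i$ by $Q_i-\mathbf EQ_i$, again because $\mathcal G$ annihilates functions of time. By (3.3) with $\nu=\frac34$, these terms contribute $O(\mathcal E)$. The error in (4.7) contributes $O_*(\vartheta)=O(\varepsilon^{1/4})$. Finally, by (3.2), the last term of (4.3) has norm
$$O_*(\vartheta^2)\int_0^Tr_s^{-4-\alpha}\,ds=O_*(\vartheta^2)\,\varepsilon^{-\alpha}=O(\varepsilon^{1/4}).\qquad∎$$

## 5 Bounds on the stochastic objects

We use two standard facts about Gaussian measures [Nua06]. A polynomial $Y$ of degree at most four satisfies $\|Y\|_{L^q}\le C_q\|Y\|_{L^2}$ for all $q<\infty$. Moreover, the Poincaré inequality bounds $\operatorname{Var}Y$ by the expected squared norm of the Malliavin derivative of $Y$.

### 5.1 The linear solution

**Lemma 5.1.** *Uniformly in $\varepsilon\ge0$, the variables $[A]_{-\kappa}$ and $[B]_{-\kappa}$ have bounded expectation, and*
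$$\lim_{n\to\infty}\mathbf E\Big([A-A^{(n)}]_{-\kappa}+[B-B^{(n)}]_{-\kappa}+\sup_{t\le T}\|X-X^{(n)}\|_\infty\Big)=0 .$$
*Furthermore, $\mathbf P(\Omega_N)\to1$ for every $\delta>0$.*

*Proof.* Let $\langle k\rangle=1+|k|$, where frequencies are read modulo $N$ if $\varepsilon>0$, and let $\zeta=\kappa/2$. By (1.4), the Fourier coefficients of $A_j(t)$ have variance $O(\langle k\rangle^{-2})$. By Wick's formula, those of $B_j-B_j^{(n)}$ have variance at most a constant times
$$\sum_{|k'|>n}\langle k'\rangle^{-2}\langle k-k'\rangle^{-2}\lesssim\langle n\rangle^{-\zeta}\langle k\rangle^{-2+2\zeta}.$$
The same bound holds for $A_j-A_j^{(n)}$. If $F$ is either of these fields, spatial stationarity gives $\mathbf E|P_\tau F(x)|^2\lesssim\langle n\rangle^{-\zeta}\tau^{-\zeta/2}$.

By (3.1), $\|P_\tau F\|_\infty\lesssim\tau^{-1/(2q)}\|P_{\tau/2}F\|_{L^q}$, where $L^q$ refers to the normalised measure on $\mathbb T_\varepsilon$. Taking $q>64$, using equivalence of moments and summing over dyadic $\tau$, we obtain
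$$\mathbf E\|F\|_{-\kappa}^q\lesssim\langle n\rangle^{-q\zeta/2}.$$
Integration in time gives the claims about $A$ and $B$; the case $n=0$ gives the uniform bounds. For $\varepsilon=0$, the same estimate shows that $B^{(n)}$ is a Cauchy sequence.

Next, view $X-X^{(n)}$ as a Fourier series on $\mathbb T^2$. Its increments have variance $O\big(\langle n\rangle^{-1}(|x-x'|+|t-t'|^{1/4})^{1/2}\big)$, so Kolmogorov's criterion gives the claim about $X$.

Finally, $M$ and $A_j$ are Gaussian with variance $O(\log N)$, and their time increments have variance $O(\varepsilon^{-4}|t-t'|)$. We apply Kolmogorov's criterion on time intervals of length $\varepsilon^4$, followed by a union bound over intervals and sites. This gives
$$\sup_{t\le T}\big(\|M\|_\infty+\|A\|_\infty\big)\prec1,\tag{5.1}$$
which implies the last claim. ∎

### 5.2 The error terms

The remaining estimates rest on the following consequence of (1.4): for every $\psi\colon\mathbb T_\varepsilon\to\mathbb R$,
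$$\mathbf E\Big|\sum_x\psi(x)M(t,x)\Big|^2\le\tfrac12\|\psi\|_{\ell^2}^2 .\tag{5.2}$$
Here $\ell^2$ refers to counting measure.

**Lemma 5.2.** *Let $F$ be a field on $\mathbb T_\varepsilon$ whose values are polynomials of degree at most four in the noise. Suppose that $\mathbf E|\sum_x\psi(x)F(x)|^2\lesssim\varepsilon^{-\delta}\|\psi\|_{\ell^2}^2$ for all $\psi$ and all $\delta>0$. Then $\|F\|_{-\nu}\prec\varepsilon^\nu$ for $\nu\in(0,1]$.*

*Proof.* By (3.1), $\|p_\tau\|_{\ell^2}\lesssim\varepsilon/r_\tau\le\varepsilon^\nu\tau^{-\nu/4}$. Equivalence of moments then gives $\tau^{\nu/4}P_\tau F(x)\prec\varepsilon^\nu$, and also $F(x)\prec1$. Since the $P_\tau$ are uniformly bounded on $\ell^\infty$,
$$\|F\|_{-\nu}\lesssim\varepsilon^\nu\|F\|_\infty+\max_{\tau}\tau^{\nu/4}\|P_\tau F\|_\infty,$$
where $\tau$ runs over the dyadic numbers in $[\varepsilon^4,1]$. The right side involves $O(N^2\log N)$ random variables, and a union bound concludes the proof. ∎

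**Proposition 5.3.** *One has $\mathcal E\prec\varepsilon^{1/16}$.*

*Proof.* Consider first $Q_i$. Let a dot denote the derivative along a Cameron–Martin direction of norm one. By (5.2) and duality, $\sup_t\|\dot M(t)\|_{\ell^2}\le1$.

The field $Q_i$ is obtained from $M$ by products and at most two applications of $R$. The Leibniz rule and the bounds on $R$ from Section 4.1 therefore give
$$\sup_t\|\dot Q_i(t)\|_{\ell^2}\lesssim(\log N)^2\Big(1+\sup_t\|M(t)\|_\infty\Big)^3,$$
uniformly over directions. By the Poincaré inequality and (5.1), Lemma 5.2 applies to $Q_i(t)-\mathbf EQ_i(t)$. Since $N\theta\lesssim\varepsilon^{-2/3}$, the first sum in $\mathcal E$ is $\prec\varepsilon^{3/4-2/3}=\varepsilon^{1/12}$.

Now fix $t,s,y,j,\ell$ and write $\Xi(x)=\Xi^{s,y}_{j,\ell}(t,x)$. Set
$$g(x)=\tilde A(x)^\ell,\qquad g'(x)=\ell\tilde A(x)^{\ell-1},\qquad c(x,x')=\mathbf E[M(t,x)\tilde A(x')].$$
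Gaussian integration by parts, in the form of the Skorokhod isometry, gives
$$\mathbf E[\Xi(x)\Xi(x')]=\mathbf E[M(t,x)M(t,x')]\,\mathbf E[g(x)g(x')]+c(x,x')\,c(x',x)\,\mathbf E[g'(x)g'(x')].$$
We sum this against $\psi(x)\psi(x')$. By (5.2), the first term contributes at most $\frac12\|\psi\|_{\ell^2}^2\,\mathbf Eg^2$.

For the second term, (5.2) and duality give $\sum_xc(x,x')^2\le\frac12\mathbf E\tilde A^2$. By translation invariance, the same bound holds for the sum over $x'$. Moreover,
$$2\,|\psi(x)c(x,x')|\,|\psi(x')c(x',x)|\le\psi(x)^2c(x,x')^2+\psi(x')^2c(x',x)^2 .$$
The second term therefore contributes at most $\frac12\|\psi\|_{\ell^2}^2\,\mathbf E\tilde A^2\,\mathbf E(g')^2$.

As $\mathbf E\tilde A^2\lesssim\log N$, Lemma 5.2 gives $\|\Xi\|_{-\kappa}\prec\varepsilon^\kappa$, uniformly in $t,s,y$. Minkowski's inequality and (4.5) show that the second sum in $\mathcal E$ is $\prec\varepsilon^{1/16}$. ∎

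## 6 Proof of the main result

We mark the continuum fields by a bar, and restrict continuous functions to $\mathbb T_\varepsilon$ without comment. Restriction does not increase Hölder norms.

Fix $\eta'>0$. By Lemma 5.1, there is $K$ such that the event
$$E_N=\Big\{T<T_*,\ \ \sup_{t\le T}\|\bar v(t)\|_{1/4}\le K-1,\ \ [A]_{-\kappa}+[B]_{-\kappa}+[\bar A]_{-\kappa}+[\bar B]_{-\kappa}\le K-1\Big\}$$
has probability at least $\mathbf P(T<T_*)-\eta'$ for every $N$. We may assume that $K>\|\nabla h_0\|_\alpha$. It suffices to prove the convergence on $E_N$.

**Step 1: the continuum solution almost solves the lattice problem.** We claim that, on the interval $[0,T]$,
$$\mathbf 1_{E_N}\,[\bar v-\Gamma_\varepsilon(A,B,\bar v)]\to0\quad\text{in probability}.\tag{6.1}$$
Let $v^{(n)}$ be the $n$th Fejér mean of $\bar v$ in space. On $E_N$, the $C^{1/4}$ bound implies that $[v^{(n)}-\bar v]\to0$ uniformly as $n\to\infty$. Since $\bar v=\Gamma_0(\bar A,\bar B,\bar v)$, the difference in (6.1) is the sum of
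$$\begin{aligned}&\Gamma_0(\bar A,\bar B,\bar v)-\Gamma_0(\bar A^{(n)},\bar B^{(n)},v^{(n)}),\\&\Gamma_0(\bar A^{(n)},\bar B^{(n)},v^{(n)})-\Gamma_\varepsilon(A^{(n)},B^{(n)},v^{(n)}),\\&\Gamma_\varepsilon(A^{(n)},B^{(n)},v^{(n)})-\Gamma_\varepsilon(A,B,\bar v).\end{aligned}$$
By (3.6) and Lemma 5.1, the first and third terms tend to zero in probability as $n\to\infty$, uniformly in $\varepsilon$.

For fixed $n$, the nonlinear parts of the second term involve only finitely many Fourier modes. For each mode, the symbols of $D_j$ and $\Delta$ converge to their continuum versions. By our coupling, $X_k\to\bar X_k$ uniformly on $[0,T]$. Lemma 4.1 and dominated convergence then show that the nonlinear parts converge, uniformly in time.

The linear part $DP_th_0$ converges when $h_0$ is a trigonometric polynomial. It then converges for every $h_0\in C^2$, because $[DP_th_0]\lesssim\|h_0\|_{C^2}$ uniformly in $\varepsilon$. This proves (6.1).

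**Step 2: comparison.** Work on $E_N\cap\Omega_N$, and let $\sigma$ be as in Proposition 4.2. Applying (3.7) on $[0,\sigma]$ and using (4.6), we obtain
$$\sup_{t\le\sigma}\|v(t)-\bar v(t)\|_\alpha\lesssim\mathcal E+\varepsilon^{1/4}+[\bar v-\Gamma_\varepsilon(A,B,\bar v)].$$
The right side tends to zero in probability, by Proposition 5.3 and (6.1). When the left side is less than one, we have $\|v(\sigma)\|_\alpha<K$, which forces $\sigma=T$. Since $\mathbf P(\Omega_N)\to1$, it follows that, outside a subset of $E_N$ of vanishing probability, $u_N$ exists on $[0,T]$. Moreover, $[v-\bar v]\to0$ in probability on $E_N$.

**Step 3: the heights.** Consider $g=(u_N-X)-(h-\bar X)$ on $\mathbb T_\varepsilon$. Its difference quotients are bounded by $\|v-\bar v\|_\infty+K\varepsilon^\alpha$.

By (4.2), the lattice mean of $u_N-X$ is that of $h_0$. The function $h-\bar X$ is uniformly Lipschitz on $E_N$ and has integral $\int h_0$. Hence the lattice mean of $g$ tends to zero uniformly in time, and so does $\|g\|_\infty$, in probability on $E_N$.

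Finally, $X-\bar X\to0$ uniformly on $[0,T]\times\mathbb T_\varepsilon$ in probability, by Lemma 5.1 and the convergence of each Fourier mode. As $\eta'$ was arbitrary, Theorem 1.2 follows. ∎

## Appendix: bounds on the kernel

We prove (3.1). On $\mathbb Z^2$, let $q_t$ be the kernel with Fourier transform $e^{-t\hat\omega(\zeta)^2}$, where $\hat\omega(\zeta)=4\sum_j\sin^2(\zeta_j/2)$. This function is comparable to $|\zeta|^2$ on $[-\pi,\pi]^2$. Put $\ell=1+t^{1/4}$.

A difference $\nabla^nq_t$ of order $n$ has Fourier transform $e^{-t\hat\omega^2}$ multiplied by $n$ factors of the form $\pm(e^{\pm i\zeta_j}-1)$. By the Leibniz rule, its derivatives of order $i\le4$ are bounded by $C\ell^{\,i-n}e^{-c\ell^4|\zeta|^4}$ on $[-\pi,\pi]^2$. Using the cases $i=0$ and $i=4$, with four integrations by parts in the latter, we obtain
$$|\nabla^nq_t(y)|\lesssim\ell^{-2-n}\big(1+|y|/\ell\big)^{-4}.$$
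The kernel $p_t$ is the periodisation of $q_{N^4t}$, rescaled to $\mathbb T_\varepsilon$. The first and third bounds in (3.1) follow by summation, and so does the second when $t\ge\varepsilon^4$.

For $t\le\varepsilon^4$ and $a>0$, the exponential series for $P_t$ gives
$$\sum_y|p_t(y)||y|^a\lesssim(t/\varepsilon^4)\,\varepsilon^a\le t^{a/4}.$$
For $\varepsilon=0$, all three bounds follow from scaling, since the kernel of $e^{-\Delta^2}$ on $\mathbb R^2$ is a Schwartz function.
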